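\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Ulam stability and definable Ext]{Ulam stability and the definable content of $\mathrm{Ext}$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 54H05, 20K35; Secondary 22A05, 18G15}
\keywords{Group with a Polish cover, definable homomorphism, Ulam stability, non-Archimedean Polish group, $\mathrm{Ext}$}

\begin{abstract}
We give short proofs of two theorems of Bergfalk, Lupini, and Panagiotopoulos: Ulam stability for quotients of non-Archimedean Polish groups, and the full faithfulness of the definable functor $\Ext(-,\Z)$. Both come from one observation. If $\varphi$ is a Borel lift of a homomorphism $G/N\to G'/N'$ and $G$ is zero-dimensional, then a difference quotient $x\mapsto\varphi(v(x))^{-1}\varphi(v(x)x)$ is a continuous lift whose failure to be a homomorphism is continuous in the Polish topology of $N'$. Ulam stability follows at once, without any commutativity assumption. The theorem on $\Ext$ follows by transposing a free resolution, and holds for all countable abelian groups with no free summand.
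\end{abstract}

\maketitle

\section{Introduction}

The invariants which homological algebra attaches to countable objects are often quotients of Polish groups. For a countable abelian group $A$, for example,
\[
\Ext(A,\Z)=\mathrm{Z}(A,\Z)/\mathrm{B}(A,\Z)
\]
is the quotient of a Polish group of cocycles by a Polishable subgroup of coboundaries. This subgroup can be proper and dense, and then the quotient topology says nothing. Bergfalk, Lupini, and Panagiotopoulos \cite{BLP} therefore keep the presentation itself, which they call a \emph{group with a Polish cover}, and admit as morphisms the \emph{definable} homomorphisms, those induced by Borel maps between the covers. The strength of the resulting invariants rests on the fact that a Borel lift can be traded for a much better one. The purpose of this paper is to make that trade in a single step.

\subsection{Definable Ext as a complete invariant}

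The following theorem contains \cite[Theorem 1.1]{BLP}, in which $A$ and $B$ are torsion-free of finite rank and neither has a free summand.

\begin{theorem}\label{T:Ext}
Let $A$ and $B$ be countable abelian groups, and suppose that $B$ has no free summand. Then $g\mapsto\Ext(g,\Z)$ is a bijection from $\Hom(B,A)$ onto the set of definable homomorphisms $\Ext(A,\Z)\to\Ext(B,\Z)$. Thus $\Ext(-,\Z)$ is a fully faithful contravariant functor from countable abelian groups with no free summand to groups with a Polish cover.

In particular, two finite rank torsion-free abelian groups $\Lambda,\Lambda'$ are isomorphic if and only if $\Ext(\Lambda,\Z)$ and $\Ext(\Lambda',\Z)$ are definably isomorphic and $\Hom(\Lambda,\Z)$ and $\Hom(\Lambda',\Z)$ have the same rank.
\end{theorem}

The proof in \cite{BLP} passes through $\mathrm{lim}^1$ of towers, profinite completions of $\Z^d$, a duality between filtrations and cofiltrations, and a definable form of Jensen's theorem. We use none of these. The group $\mathrm{Z}(A,\Z)$ is a product of copies of $\Z$. On such a cover a definable homomorphism lifts to a continuous homomorphism, and the transpose of this lift is a map of free resolutions.

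\subsection{Ulam stability}

The main rigidity result of \cite{BLP} is its Theorem 1.2, which answers a question of Kanovei and Reeken \cite{KR} on quotients of $p$-adic groups. It is the case of the next theorem in which $G$ is abelian. The terminology is recalled in Section \ref{S:Ulam}.

\begin{theorem}\label{T:Ulam}
Let $f\colon G/N\to G'/N'$ be a definable homomorphism between groups with a Polish cover, where $G$ is non-Archimedean and $N$ is dense in $G$.
\begin{enumerate}
\item If $N'$ is countable, then $f$ is trivial.
\item For arbitrary $N'$, and in particular for locally profinite or non-Archimedean $N'$, the homomorphism $f$ is approximately trivial, and hence approximately generically trivial.
\end{enumerate}
\end{theorem}

The \emph{defect} of a map $\psi$ between groups is the function
\[
\partial\psi(x,y):=\psi(x)\psi(y)\psi(xy)^{-1}.
\]
The defect of a lift of $f$ takes values in $N'$. Both of the above theorems are deduced from the following one.

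\begin{theorem}\label{T:lift}
Let $f\colon G/N\to G'/N'$ be a definable homomorphism between groups with a Polish cover, where $G$ is zero-dimensional. Then $f$ has a continuous lift $\psi\colon G\to G'$ such that $\psi(1)=1$ and $\partial\psi\colon G\times G\to N'$ is continuous for the Polish topology of $N'$.
\end{theorem}

\subsection{Earlier work}

The proof of Ulam stability in \cite{BLP} has two stages. A continuous lift is built by a recursion on Lipschitz maps \cite[Proposition 4.6]{BLP}. This lift is then corrected by Baire category arguments, once if $N'$ is countable, and infinitely many times, with a passage to the limit, in the other cases. Lupini has given a general form of the second stage, first for abelian groups \cite[Section 5]{L24} and recently for all groups \cite[Theorem 5.2]{L26}: a lift which is continuous near the identity can be replaced by one which is also approximately multiplicative. Combined with the first stage, this already removes the word ``generically'' from \cite[Theorem 1.2(3)]{BLP}, so that improvement is not ours.

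There is also a structural route. The subgroup $\{(x,y):f(xN)=yN'\}$ of $G\times G'$ is Polishable. This is obtained in \cite{L24} for abelian groups, using a theorem of Solecki, and in \cite{L26} in general, using Brown's theory of Polish group extensions \cite{Br}. Theorem \ref{T:lift} can be derived from this fact and Michael's selection theorem \cite{Mi}. Similarly, Theorem \ref{T:Ext} can be approached by combining \cite{L24} with the study of projective non-Archimedean groups in \cite{CCL}.

What we contribute is the direct argument. It has no second stage and constructs no new group topology, because the formula which makes the lift continuous turns out to make its defect continuous as well. That formula is modeled on the one in \cite[Proposition 4.6]{BLP}. Testing continuity along a sequence, by means of one point generic for the whole sequence, is the device of Banach's proof of automatic continuity \cite[Chapter I]{Ba}. The duality between free groups and products of copies of $\Z$ is classical, and its use here parallels its use in the theory of solid abelian groups \cite{Sch}.

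\subsection{The structure of the paper}

Section \ref{S:Prelim} lists the textbook facts that we use and proves a selection lemma. Section \ref{S:Ulam} contains the proofs of Theorems \ref{T:lift} and \ref{T:Ulam}, and Section \ref{S:Ext} that of Theorem \ref{T:Ext}. No result from the papers just discussed is used in the proofs. We do not treat the application of cocycle superrigidity to Borel reducibility in \cite[Theorem 1.3]{BLP}.

\section{Preliminaries}\label{S:Prelim}

\subsection{Polish spaces and Polish groups}

Besides the Baire category theorem, we need the following facts from \cite{Ke}.
\begin{enumerate}
\item[(P1)] A Borel map between Polish spaces has a continuous restriction to some dense $G_\delta$ set \cite[8.38]{Ke}.
\item[(P2)] If $X,Y$ are Polish and $C\subseteq X\times Y$ is comeager, then $\{x:(x,y)\in C\}$ is comeager for comeager many $y$ \cite[8.41]{Ke}.
\item[(P3)] A Borel homomorphism between Polish groups is continuous \cite[9.10]{Ke}.
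\item[(P4)] A continuous homomorphism between Polish groups has Borel image, and has a Borel right inverse on that image \cite[12.17 and 15.2]{Ke}.
\end{enumerate}

A space is \emph{zero-dimensional} if its clopen sets form a basis. A Polish group is \emph{non-Archimedean} if its open subgroups form a neighborhood basis of the identity; such a group is zero-dimensional. In an abelian non-Archimedean Polish group every series whose terms tend to $0$ converges, since its partial sums are Cauchy.

The next lemma is a variant of the zero-dimensional selection theorem of \cite{Mi}, with the usual proof.

\begin{lemma}\label{L:select}
Let $X$ and $Y$ be nonempty Polish spaces, with $X$ zero-dimensional. If $S\subseteq X\times Y$ is a $G_\delta$ set and every section $S_x=\{y:(x,y)\in S\}$ is dense, then $S$ contains the graph of a continuous map $v\colon X\to Y$.
\end{lemma}

\begin{proof}
Write $S=\bigcap_nU_n$ with $U_n$ open, and fix a complete metric on $Y$. Starting from $B_0(x)=Y$, we choose nonempty open sets $B_n(x)\subseteq Y$, locally constant in $x$, with
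\[
\overline{B_{n+1}(x)}\subseteq B_n(x)\cap(U_n)_x\quad\text{and}\quad\operatorname{diam}B_{n+1}(x)\le2^{-n}.
\]
Given $B_n$, each $x$ has a clopen neighborhood on which one and the same set can serve as $B_{n+1}$, because $U_n$ is open and $(U_n)_x$ meets $B_n(x)$. Cover $X$ by a sequence of such neighborhoods, and at each point use the first one containing it. Finally, let $v(x)$ be the unique point of $\bigcap_nB_n(x)$. Then $(x,v(x))\in S$, and $v$ is continuous since the $B_n$ are locally constant and their diameters tend to $0$.
\end{proof}

\subsection{Groups with a Polish cover}

A \emph{group with a Polish cover} $G/N$ consists of a Polish group $G$ and a normal subgroup $N$ which is \emph{Polishable}: it is Borel, and carries a Polish group topology whose Borel sets are those inherited from $G$. By (P3), this topology is unique, the inclusion $N\to G$ is continuous, and conjugation by any fixed element of $G$ is a continuous automorphism of $N$. \emph{Topological statements about $N$ always refer to this topology.}

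A \emph{lift} of a homomorphism $f\colon G/N\to G'/N'$ is a map $\varphi\colon G\to G'$ with $f(xN)=\varphi(x)N'$ for all $x$. One calls $f$ \emph{definable} if it has a Borel lift, and a \emph{definable isomorphism} if it is also bijective.

\section{Ulam stability of non-Archimedean groups}\label{S:Ulam}

In this section we construct the lift of Theorem \ref{T:lift} and draw two consequences from it. We first recall the notions of triviality from \cite[Section 4]{BLP}.

\begin{definition}
An \emph{essential retract} of $G/N$ is an open subgroup of $G$ meeting every coset of $N$. A definable homomorphism $f\colon G/N\to G'/N'$ is
\begin{itemize}
\item \emph{trivial} if some Borel lift of $f$ restricts to a continuous homomorphism on an essential retract;
\item \emph{approximately trivial} if $f$ has a Borel lift $\psi$ such that, for each open subgroup $V$ of $N'$, there is an essential retract $H$ on which $\psi$ is continuous and for which $\partial\psi(x,y)\in V$ for all $(x,y)\in H\times H$;
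\item \emph{approximately generically trivial} if the same holds with ``all'' weakened to ``comeager many''.
\end{itemize}
\end{definition}

For abelian $G$ the condition in \cite{BLP} is written $\psi(x+y)-\psi(x)-\psi(y)\in V$. This element is $\partial\psi(y,x)^{-1}$, whether or not $G'$ is abelian, so the two formulations agree.

\subsection{A lift with continuous defect}

\begin{proof}[Proof of Theorem \ref{T:lift}]
Let $\varphi$ be a Borel lift of $f$. The map $\partial\varphi\colon G\times G\to N'$ is Borel, so by (P1) its restriction to some dense $G_\delta$ set $C\subseteq G\times G$ is continuous. By (P1) and (P2) there is a dense $G_\delta$ set $D\subseteq G$ such that $\varphi|_D$ is continuous and $\{z:(z,p)\in C\}$ is comeager for every $p\in D$.

The $G_\delta$ set $\{(x,p):p\in D,\ px\in D\}$ has the comeager sections $D\cap Dx^{-1}$. Lemma \ref{L:select} therefore gives a continuous $v\colon G\to G$ with $v(x)\in D$ and $v(x)x\in D$ for all $x$. Then
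\[
\psi(x):=\varphi(v(x))^{-1}\varphi(v(x)x)
\]
is a continuous lift of $f$, and $\psi(1)=1$.

To study its defect, put $\varepsilon(w,x):=\varphi(w)\psi(x)\varphi(wx)^{-1}\in N'$. Cancellation gives the two identities
\begin{gather}
\varepsilon(w,x)=\partial\varphi(z,v(x))^{-1}\,\partial\varphi(z,v(x)x),\qquad\text{where }z=wv(x)^{-1},\label{E:one}\\
\varphi(w)\,\partial\psi(x,y)\,\varphi(w)^{-1}=\varepsilon(w,x)\,\varepsilon(wx,y)\,\varepsilon(w,xy)^{-1}.\label{E:two}
\end{gather}
Let $\Omega$ be the set of those $(w,x)$ for which both pairs $(z,v(x))$ and $(z,v(x)x)$ in \eqref{E:one} lie in $C$. Then $\varepsilon|_\Omega\colon\Omega\to N'$ is continuous. By the choice of $D$, the set $\{w:(w,x)\in\Omega\}$ is comeager for \emph{every} $x\in G$.

Now suppose that $(x_n,y_n)\to(x_\infty,y_\infty)$ in $G\times G$. Intersecting countably many comeager sets, we find one $w\in G$ with
\[
(w,x_n),\ (wx_n,y_n),\ (w,x_ny_n)\in\Omega\qquad\text{for all }n\le\infty.
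\]
For this $w$, the right side of \eqref{E:two} at $(x_n,y_n)$ converges in $N'$ to its value at $(x_\infty,y_\infty)$. Conjugation by the fixed element $\varphi(w)^{-1}$ is continuous on $N'$, so $\partial\psi(x_n,y_n)\to\partial\psi(x_\infty,y_\infty)$ in $N'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Ulam}]
Take $\psi$ from Theorem \ref{T:lift}, and let $V$ be an open subgroup of $N'$. Since $\partial\psi$ is continuous and $\partial\psi(1,1)=1$, there is an open subgroup $H$ of $G$ with $\partial\psi(H\times H)\subseteq V$. As $N$ is dense, $H$ is an essential retract. This proves (2). A countable Polish group is discrete, so for (1) we may take $V=\{1\}$.
\end{proof}

\subsection{Covers which are powers of $\Z$}

From here on all groups are abelian and written additively. In Theorem \ref{T:Ulam}(1) one cannot always take $H=G$; halving on the quotient $\Z_2/\Z$ of the dyadic integers is a counterexample \cite[Example 4.10]{BLP}. This obstruction disappears when the cover is a power of $\Z$, a concrete expression of the projectivity of such groups (compare \cite{CCL}).

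\begin{proposition}\label{P:product}
Let $I$ be a countable set, and let $G'/N'$ be a group with a Polish cover such that $G'$ and $N'$ are abelian and non-Archimedean. Then every definable homomorphism $f\colon\Z^I/N\to G'/N'$ lifts to a continuous homomorphism $\theta\colon\Z^I\to G'$.
\end{proposition}

\begin{proof}
If $I$ is finite, it suffices to lift $f$ on a basis. So let $I=\omega$, let $e_n$ be the unit vectors, and take $\psi$ from Theorem \ref{T:lift}. Each open subgroup of $G'$ contains $\psi(e_n)$ for all large $n$, and hence
\[
\theta(x):=\sum_nx_n\psi(e_n)
\]
defines a continuous homomorphism. Fix $x\in\Z^\omega$; we must show that $\psi(x)-\theta(x)\in N'$. Put $s_n=\sum_{i<n}x_ie_i$ and
\begin{align*}
t_n&:=\psi(s_{n+1})-\psi(s_n)-x_n\psi(e_n)\\
&\phantom{:}=\big(\psi(x_ne_n)-x_n\psi(e_n)\big)-\partial\psi(s_n,x_ne_n)\in N'.
\end{align*}
By telescoping, $\sum_nt_n=\psi(x)-\theta(x)$ in $G'$. It is therefore enough to show that $t_n\to0$ in $N'$, for then the series converges in $N'$ too, necessarily to the same sum.

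The term $\partial\psi(s_n,x_ne_n)$ tends in $N'$ to $\partial\psi(x,0)=0$. For the other term, let $V$ be an open subgroup of $N'$, and choose an open subgroup $H$ of $\Z^\omega$ with $\partial\psi(H\times H)\subseteq V$. Then $\psi$ induces a homomorphism $H\to G'/V$. For large $n$ we have $e_n\in H$, and so $\psi(x_ne_n)-x_n\psi(e_n)\in V$.
\end{proof}

\section{The definable content of $\Ext(-,\Z)$}\label{S:Ext}

For a countable abelian group $A$ we write $A^*=\Hom(A,\Z)$, with the topology of pointwise convergence. This is a non-Archimedean Polish group. It vanishes exactly when $A$ has no (nonzero) free summand, since every surjection onto $\Z$ splits. We write $\alpha^*$ for the transpose $h\mapsto h\circ\alpha$ of a homomorphism $\alpha$.

\subsection{Cocycles and the standard resolution}

Recall that $\mathrm{Z}(A,\Z)$ is the closed subgroup of $\Z^{A\times A}$ formed by the functions $c$ with
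\[
c(a,0)=0,\qquad c(a,b)=c(b,a),\qquad c(a,b)+c(a+b,d)=c(a,b+d)+c(b,d),
\]
and that $\mathrm{B}(A,\Z)$ consists of those of the form $c(a,b)=h(a)+h(b)-h(a+b)$. The group with a Polish cover $\Ext(A,\Z)$ is their quotient. For $g\colon B\to A$, the definable homomorphism $\Ext(g,\Z)$ is induced by $c\mapsto c\circ(g\times g)$.

We use the classical translation of this description into one by a free resolution \cite{EM}. Let $F_A$ be free abelian on the symbols $[a]$ with $a\in A\setminus\{0\}$, and put $[0]=0$. The kernel $R_A$ of the natural map $F_A\to A$ is a countable free group, generated by the elements $r(a,b)=[a]+[b]-[a+b]$. Hence $h\mapsto h\circ r$ embeds $R_A^*$ in $\mathrm{Z}(A,\Z)$ as a topological group. This embedding is onto. Indeed, a cocycle $c$ makes $\Z\times A$ into an abelian group under $(m,a)+(n,b)=(m+n+c(a,b),a+b)$, and the homomorphism on $F_A$ given by $[a]\mapsto(0,a)$ sends $r(a,b)$ to $(c(a,b),0)$. Under this identification the coboundaries are the image $N_A$ of the restriction map $\rho_A\colon F_A^*\to R_A^*$. Thus, as a group with a Polish cover,
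\[
\Ext(A,\Z)=R_A^*/N_A.
\]

Say that a homomorphism $\beta\colon F_B\to F_A$ \emph{covers} $g\colon B\to A$ if it maps $R_B$ into $R_A$ and induces $g$ on the quotients. In that case
\begin{equation}\label{E:cover}
(\beta|_{R_B})^*\colon R_A^*\to R_B^*\quad\text{is a lift of }\Ext(g,\Z).
\end{equation}
For the cover $[b]\mapsto[g(b)]$ this is the definition. Any other cover differs from it by a homomorphism $\gamma\colon F_B\to R_A$, and $(\gamma|_{R_B})^*=\rho_B\gamma^*$ takes values in $N_B$. It follows from \eqref{E:cover} that $\Ext(g,\Z)$ is additive in $g$.

\subsection{Full faithfulness}

If $B^*=0$, then $\rho_B$ is injective. By (P4), the Polish topology of $N_B$ is then the one carried over from $F_B^*$, so it is non-Archimedean.

\begin{lemma}\label{L:dual}
Let $P$ be a countable free abelian group, and let $Q$ and $B$ be countable abelian groups with $B^*=0$.
\begin{enumerate}
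\item Every continuous homomorphism $\theta\colon P^*\to Q^*$ is the transpose of a unique homomorphism $Q\to P$.
\item If $\alpha\colon R_B\to P$ is a homomorphism with $\alpha^*(P^*)\subseteq N_B$, then $\alpha$ extends uniquely to a homomorphism $F_B\to P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A basis of $P$ identifies $P^*$ with some $\Z^I$. For $q\in Q$, the homomorphism $h\mapsto\theta(h)(q)$ has open kernel, so it depends on finitely many coordinates. It is therefore evaluation at a unique element $\alpha(q)$ of $P$. Uniqueness makes $\alpha$ additive, and $\theta=\alpha^*$.

(2) The homomorphism $\rho_B^{-1}\alpha^*\colon P^*\to F_B^*$ is Borel by (P4) and continuous by (P3). By (1) it equals $\beta^*$ for some $\beta\colon F_B\to P$. Then $(\beta|_{R_B})^*=\alpha^*$, so $\beta$ extends $\alpha$. Two extensions differ by a homomorphism $B\to P$, which is zero because $B^*=0$ and $P$ is free.
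\end{proof}

We can now prove the theorem on $\Ext$.

\begin{proof}[Proof of Theorem \ref{T:Ext}]
\emph{Surjectivity.} Let $f\colon R_A^*/N_A\to R_B^*/N_B$ be definable. Since $R_A^*$ is a countable power of $\Z$, Proposition \ref{P:product} lifts $f$ to a continuous homomorphism. By Lemma \ref{L:dual}(1), this lift is $\alpha^*$ for some $\alpha\colon R_B\to R_A$. Regarded as a map into $F_A$, the homomorphism $\alpha$ has transpose $\alpha^*\rho_A$, whose image is $\alpha^*(N_A)\subseteq N_B$. By Lemma \ref{L:dual}(2), $\alpha$ extends to some $\beta\colon F_B\to F_A$. This $\beta$ covers a homomorphism $g\colon B\to A$, and $f=\Ext(g,\Z)$ by \eqref{E:cover}.

\emph{Injectivity.} Suppose that $\Ext(g,\Z)=0$, and let $\beta$ cover $g$. By \eqref{E:cover}, the transpose of $\beta|_{R_B}\colon R_B\to R_A$ takes values in $N_B$. By Lemma \ref{L:dual}(2), $\beta|_{R_B}$ extends to some $\gamma\colon F_B\to R_A$. The uniqueness in the same lemma, applied with $P=F_A$, gives $\beta=\gamma$. Thus $\beta$ takes values in $R_A$, which means that $g=0$.

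\emph{Classification.} Suppose first that $A^*=B^*=0$ and that $f\colon\Ext(A,\Z)\to\Ext(B,\Z)$ is a definable isomorphism, with lift $\alpha^*$ as above. The continuous homomorphism
\[
R_A^*\times F_B^*\to R_B^*,\qquad(x,y)\mapsto\alpha^*(x)+\rho_B(y),
\]
is onto. By (P4) it has a Borel right inverse, and the first coordinate of this inverse lifts $f^{-1}$. So $f^{-1}$ is definable too, and full faithfulness gives $A\cong B$.

Now let $\Lambda$ be torsion-free of finite rank. Splitting off copies of $\Z$ for as long as possible, write $\Lambda=\Z^k\oplus\Lambda_0$ with $\Lambda_0^*=0$. Then $k$ is the rank of $\Hom(\Lambda,\Z)$. Since the functor is additive and $\Ext(\Z^k,\Z)=0$, the inclusion of $\Lambda_0$ and the projection onto it induce mutually inverse definable homomorphisms between $\Ext(\Lambda,\Z)$ and $\Ext(\Lambda_0,\Z)$. The two invariants in the statement therefore determine $k$ and, by the preceding paragraph, $\Lambda_0$. Hence they determine $\Lambda$ up to isomorphism. The converse is functoriality.
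\end{proof}

\begin{remark}
Finite rank was used only to split off the free part of $\Lambda$. By a theorem of Stein \cite[Section 19]{Fu}, every countable abelian group is the direct sum of a free group and a group with no nonzero homomorphism to $\Z$. The same two invariants therefore classify all countable abelian groups; a free part of infinite rank is recognized by $\Hom(\Lambda,\Z)$ having infinite rank.
\end{remark}

\end{document}
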